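\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}_0}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}_F(\R^d)}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of range convergence and sharp one-arm\\ asymptotics for high-dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
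\maketitle

\begin{abstract}
Cabezas, Croydon, Fribergh and Kawamoto showed that the critical percolation cluster on $\Z^d$, $d\ge11$, converges after rescaling to the range of super-Brownian motion, and that $r^2\,\bP(0\leftrightarrow\partial B_r)$ has a limit. We give a short proof of all four of their main theorems, under the same hypotheses. The central step is a uniform lower mass bound. We derive it from the Kozma--Nachmias one-arm estimate by a first-moment count and the pigeonhole principle, in place of an analysis of regular points, capacities and second moments.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cC$ be the cluster of the origin in critical nearest-neighbour bond percolation on $\Z^d$. In high dimensions, a large cluster was long expected to look like the occupation measure of super-Brownian motion; see \cite{HS00}. Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS} confirmed this for the $k$-point functions. Starting from their theorem, Cabezas, Croydon, Fribergh and Kawamoto \cite{CCFK} proved that $\cC$ converges both as a measure and as a compact set, and found the constant in the one-arm probability. The measures in question are
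\[
\mu_n:=\frac1{\mathfrak a n^4}\sum_{x\in\cC}\delta_{x/n},
\qquad
\nu_n:=n^2\,\bP(\mu_n\in\cdot\,).
\]
Here and below, $\mathfrak a$ and $\lambda$ are the positive constants in \eqref{eq:kp}.

The main difficulty is that $\cC$ might have long branches of negligible volume, which $\mu_n$ would not detect. The purpose of this paper is to rule them out by an elementary argument. An open path that crosses an annulus of width $r$ is unlikely to do so in far fewer than $r^2$ steps. If every crossing takes about $r^2$ steps or more, the cluster has about $r^2$ disjoint cutsets in the annulus. If it also has $o(r^4)$ vertices there, one of these cutsets has $o(r^2)$ vertices. Each of them completes the crossing with probability $O(r^{-2})$, so the crossing is unlikely. We carry this out in Section~\ref{sec:lmb}, and then give short proofs of the remaining steps.

\subsection{Main results}

The following are Theorems~1.1--1.4 of \cite{CCFK}. We write $\mathbb N_{0,\gamma}$ for the canonical measure of super-Brownian motion with branching rate $\gamma$, $\mu$ for its total occupation measure and $\Ran=\supp\mu$ for its range (Section~\ref{sec:SBM}). We abbreviate $\bN:=\mathbb N_{0,\lambda/\mathfrak a}$. Other notation is collected in Section~\ref{sec:notation}.

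\begin{theorem}[Measure convergence]\label{thm:measure}
Let $d\ge11$ and $\eps>0$. As $n\to\infty$, the finite measures $\nu_n(\,\cdot\,;\mu(\R^d)>\eps)$ on $\cM$ converge weakly to $\bN(\,\cdot\,;\mu(\R^d)>\eps)$.
\end{theorem}

\begin{theorem}[Uniform lower mass bound]\label{thm:lmb}
Let $d\ge11$ and $\delta>0$, and let $H_R$ be either $\{0\leftrightarrow Q_{0,R}^c\}$ or $\{|\cC|\ge R^4\}$. Then
\[
\lim_{\eta\to0}\ \limsup_{R\to\infty}\
\bP\Bigl(\inf_{x\in\cC}|\cC\cap Q_{x,\delta R}|\le\eta R^4\ \Big|\ H_R\Bigr)=0 .
\]
\end{theorem}

\begin{theorem}[Range convergence]\label{thm:range}
Let $d\ge11$ and $\eps>0$. The law of $(\mu_n,n^{-1}\cC)$ given $\mu_n(\R^d)>\eps$ converges weakly, on $\cM\times\mathcal K(\R^d)$, to the law of $(\mu,\Ran)$ under $\bN(\,\cdot\mid\mu(\R^d)>\eps)$.
\end{theorem}

\begin{theorem}[Sharp one-arm asymptotics]\label{thm:arm}
Let $d\ge11$. As $r\to\infty$,
\[
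r^2\,\bP(0\leftrightarrow\partial B_r)\longrightarrow
\theta_1:=\bN(\Ran\not\subset\overline B_1)
=\frac{\mathfrak a}{\lambda}\,\mathbb N_{0,1}(\Ran\not\subset\overline B_1)\in(0,\infty).
\]
\end{theorem}

\subsection{The dimension and the inputs}\label{sec:inputs}

Write $\tau_k(x_1,\dots,x_k)$ for the probability that $x_1,\dots,x_k$ lie in one cluster. Let $G(x)=c_d|x|^{2-d}$ be the Green function of standard Brownian motion. Let $\T_m$ be the set of trees with leaves labelled $0,\dots,m$ whose other vertices are unlabelled and have degree three. There are $(2m-3)!!\le2^mm!$ of them, each with $m-1$ internal vertices and $2m-1$ edges. For $T\in\T_m$ put
\[
I_T(y_1,\dots,y_m):=\int\prod_{\{v,w\}\in E(T)}G(u_v-u_w)\prod_{v\text{ internal}}du_v,
\qquad u_0=0,\quad u_i=y_i\ \ (1\le i\le m).
\]
As in \cite{CCFK}, the condition $d\ge11$ is there only to ensure two properties.
\begin{itemize}
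\item \emph{Two-point bound} \cite{Hara,FH}. Uniformly in $x\in\Z^d$,
\begin{equation}\label{eq:2pt}
\tau_2(0,x)\asymp(1\vee|x|)^{2-d}.
\end{equation}
\item \emph{Limit of the $k$-point functions} \cite[Theorem~1]{CCHS}. There are $\mathfrak a,\lambda>0$ such that, for $m\ge1$ and distinct nonzero $y_1,\dots,y_m\in\R^d$,
\begin{equation}\label{eq:kp}
\lim_{n\to\infty}n^{(d-4)m+2}\,\tau_{m+1}(0,\fl{ny_1},\dots,\fl{ny_m})
=\mathfrak a\lambda^{m-1}\sum_{T\in\T_m}I_T(y_1,\dots,y_m).
\end{equation}
\end{itemize}
Our proofs work for every $d>6$ for which these hold, and Theorem~\ref{thm:lmb} does not use \eqref{eq:kp}.

We share two further inputs with \cite{CCFK}. For real $r>0$, let $\pi_p(r)$ be the probability, at parameter $p$, that $\cC$ contains a vertex with $\|x\|_\infty\ge r$, and let $\pi:=\pi_{p_c}$. Kozma and Nachmias \cite{KN11} proved that $d>6$ and \eqref{eq:2pt} imply
\begin{equation}\label{eq:KN}
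\pi(r)\asymp r^{-2},\qquad r\ge1.
\end{equation}
The upper bound extends trivially to $0<r<1$, and it shows that $\cC$ is almost surely finite. The tree-graph inequality \cite{AN} states that, for any $x_1,\dots,x_m\in\Z^d$ and with $x_0=0$,
\begin{equation}\label{eq:AN}
\tau_{m+1}(x_0,\dots,x_m)\le\sum_{T\in\T_m}\ \sum_{(x_v)_{v\text{ internal}}}\ \prod_{\{v,w\}\in E(T)}\tau_2(x_v,x_w).
\end{equation}
The only other percolation results we use are the BK inequality \cite[Section~2.3]{Grim} and the differential inequality \eqref{eq:DCT} of Duminil-Copin and Tassion. Both hold in every dimension.

\subsection{Related work}

\emph{The original proof.} In \cite{CCFK}, Theorem~\ref{thm:lmb} is proved by adapting the regularity theory of \cite{KN11,ASS} to the exterior of a box. That argument finds many regular points on the boundary of the box and attaches open segments to them. It then grows mass from these by the second moment method, using capacity estimates and the restricted two-point function of \cite{CH}, and repeats this over many annuli. None of these steps occurs here, and \cite{KN11} enters only through the statement \eqref{eq:KN}. Our moment computation in Section~\ref{sec:moments} is a condensed form of the one in \cite{CCFK}. Their tightness and determinacy arguments are replaced by the continuity theorem for Laplace functionals.

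\emph{Continuity and volume in the chemical metric.} Holmes and Perkins \cite{HP20} obtained range convergence for models with a time coordinate by combining a modulus of continuity with a lower bound on mass. For percolation, Blanc-Renaudie and Hutchcroft \cite{BRH} proved a stronger scaling limit, as an embedded metric measure space, and deduced sharp one-arm asymptotics. Their results hold in very high dimensions and for sufficiently spread-out models with $d>6$. Their tightness proof combines equicontinuity of the embedding with a lower volume bound for chemical balls, and \cite[Section~1.3]{CCFK} observes that an extrinsic bound could be built from these in that setting. This is the closest precedent for our division into fast and slow crossings. We make the division in one box and at one scale, with a clock that runs only inside the box. Thus we need neither a modulus of continuity nor a bound over all chemical balls.

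\emph{Sources of the individual steps.} Lemma~\ref{lem:short} is not new. A sharper bound is due to Chatterjee, Hanson and Sosoe \cite{CHS}, and the subcritical arm estimate behind it is proved in \cite{CHS,HMS}. We include a proof because it takes only a few lines from \eqref{eq:KN} and \cite{DCT}. It uses the link between the one-arm probability and the so-called sharp length, which \cite{EGPS,PS} use in the opposite direction to prove \eqref{eq:KN}. Stopping an exploration at a thin level, as in Lemma~\ref{lem:slow}, is the device by which Nachmias and Peres \cite{NP} and Kozma and Nachmias \cite{KN09} bound intrinsic arm probabilities. Weighting to handle a $\sigma$-finite limit appears in \cite{HP07,CCFK}, and Lemma~\ref{lem:supp} is a form of a principle of Athreya, L\"ohr and Winter \cite{ALW}.

\subsection{Super-Brownian motion under its canonical measure}\label{sec:SBM}

We normalize super-Brownian motion $(X_t)$ with branching rate $\gamma$ so that its log-Laplace equation is $\partial_tu=\frac12\Delta u-\frac\gamma2u^2$. Its canonical measure from the origin, $\mathbb N_{0,\gamma}$, is $\sigma$-finite, and we identify it with its image under $X\mapsto\mu:=\int_0^\infty X_t\,dt$. We use the following classical facts; see \cite[Chapter~IV]{LG}, and also \cite{Dyn} for the moments. Almost everywhere, $\mu$ is a nonzero finite measure with compact support. For $\eps,K>0$, $m\ge1$ and $f\in C_c^+(\R^d)$,
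\begin{align}
\mathbb N_{0,\gamma}\bigl(\mu(\R^d)>\eps\bigr)&=\sqrt{2/(\pi\gamma\eps)},\label{eq:mass}\\
\mathbb N_{0,\gamma}\bigl(K^{-1}\Ran\in\cdot\,\bigr)&=\gamma^{-1}K^{-2}\,\mathbb N_{0,1}(\Ran\in\cdot\,),\label{eq:scaling}\\
\mathbb N_{0,\gamma}\bigl[\mu(f)^m\bigr]&=\gamma^{m-1}\sum_{T\in\T_m}\int I_T(y_1,\dots,y_m)\prod_{i=1}^mf(y_i)\,dy_i.\label{eq:SBMmoments}
\end{align}

\subsection{Notation}\label{sec:notation}

We write $|x|$ for the Euclidean norm and $\|x\|$ for the supremum norm. Boxes are $Q_{z,r}:=\{y\in\Z^d:\|y-z\|\le r\}$. Closed Euclidean balls are $\overline B(x,r)$, with $\overline B_r:=\overline B(0,r)$, and $\{0\leftrightarrow\partial B_r\}$ means $\{\cC\not\subset\overline B_r\}$. Paths are self-avoiding, and $\circ$ denotes disjoint occurrence.

The space $\cM$ of finite measures carries the weak topology. The space $\mathcal K(\R^d)$ of nonempty compact sets carries the Hausdorff metric $d_H$. We write $C_c^+(\R^d)$ and $C_b^+(\R^d)$ for the nonnegative continuous functions that are compactly supported and bounded, respectively. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ unless a subscript says otherwise.

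\section{Extrinsic lower mass bound}\label{sec:lmb}

In this section we assume only $d>6$ and \eqref{eq:2pt}. Theorem~\ref{thm:lmb} will follow by a union bound from an estimate for a single box.

\begin{theorem}\label{thm:box}
For all $r\ge1$, $z\in\Z^d\setminus Q_{0,3r}$ and $\eta>0$,
\[
\bP\bigl(0\leftrightarrow Q_{z,r},\ |\cC\cap Q_{z,2r}|\le\eta r^4\bigr)\le C\eta^{1/2}r^{-2}.
\]
\end{theorem}

The corresponding statement in \cite[Theorem~2.1]{CCFK} has $\eta^{1/4}$ in place of $\eta^{1/2}$, and holds as $r\to\infty$ with $\|z\|/r$ bounded.

The proof depends on whether the cluster can get halfway through the annulus $Q_{z,2r}\setminus Q_{z,r}$ in $\ell\approx\eta^{1/2}r^2$ steps. Section~\ref{sec:fast} shows that it is unlikely to. Section~\ref{sec:slow} shows that otherwise a light cluster must pass through a bottleneck of at most $\ell$ vertices.

\subsection{Fast crossings}\label{sec:fast}

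For $r>0$ and an integer $\ell\ge1$, let $\mathcal A_x(r,\ell)$ be the event that an open path of at most $\ell$ edges joins $x$ to some $y$ with $\|y-x\|\ge r$.

\begin{lemma}[Short arms]\label{lem:short}
We have $\bP(\mathcal A_x(r,\ell))\le Cr^{-2}e^{-cr/\sqrt\ell}$.
\end{lemma}

\begin{proof}
For an integer $L\ge1$ and a set $S$ with $0\in S\subset Q_{0,L}$, let
\[
\varphi_p(S):=p\sum_{u\in S}\ \sum_{v\notin S,\ v\sim u}\bP_p(0\leftrightarrow u\text{ within }S).
\]
We use the two inequalities on which the proof of sharpness in \cite{DCT} is built:
\begin{align}
\frac{d}{dp}\pi_p(L)&\ge\frac{1-\pi_p(L)}{p(1-p)}\ \min_{0\in S\subset Q_{0,L}}\varphi_p(S),\label{eq:DCT}\\
\pi_p(s+2L)&\le\varphi_p(S)\,\pi_p(s),\qquad s>0.\label{eq:Ham}
\end{align}
The first is \cite[Lemma~2.1]{DCT}, a consequence of Russo's formula. The second goes back to Hammersley \cite{Ham}. To see it, cut an arm at its first edge $uv$ leaving $S$, note that $\|v\|\le2L$, and apply the BK inequality.

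Take $p:=(1-\frac1{2\ell})p_c$. Percolation at $p$ is obtained from percolation at $p_c$ by closing each open edge independently with probability $\frac1{2\ell}$. A given path of at most $\ell$ edges survives with probability at least $\frac12$, so
\[
\bP(\mathcal A_x(r,\ell))\le2\pi_p(r).
\]
By \eqref{eq:KN} there is an integer $1\le L\le C\sqrt\ell$ with $\pi(L)\le(p_c-p)/4$. Integrate \eqref{eq:DCT} from $p$ to $p_c$. For $q$ in this interval we have $\pi_q(L)\le\frac12$ and $\varphi_q\ge\varphi_p$, so
\[
\frac{p_c-p}4\ \ge\ \pi(L)\ \ge\ \frac{p_c-p}2\ \min_{0\in S\subset Q_{0,L}}\varphi_p(S).
\]
Hence some such $S$ has $\varphi_p(S)\le\frac12$. Applying \eqref{eq:Ham} with this set $\fl{r/(4L)}$ times gives
\[
\pi_p(r)\le2^{-\fl{r/(4L)}}\,\pi(r/2)\le Cr^{-2}e^{-cr/\sqrt\ell}.\qedhere
\]
\end{proof}

We now allow the fast stretch to occur anywhere along a path from the origin. For $M\ge1$, let $\mathcal F(M,r,\ell)$ be the event that there are an open path $(x_0,\dots,x_j)$ in $Q_{0,M}$ with $x_0=0$ and an index $0\le i\le j$ such that
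\[
j-i\le\ell\qquad\text{and}\qquad\|x_j-x_i\|\ge r.
\]
A union bound over the position of $x_i$ would lose a factor $M^2$. We gain back a factor $\ell$ because the stretch is also seen from the $\ell$ vertices before it.

\begin{lemma}[Fast stretches]\label{lem:fast}
We have $\bP(\mathcal F(M,r,\ell))\le C(1+M^2/\ell)\,r^{-2}e^{-cr/\sqrt\ell}$.
\end{lemma}

\begin{proof}
Write $\mathcal A_x:=\mathcal A_x(r/2,2\ell)$, and take a path and an index as in the definition. Let $(i-\ell)\vee0\le k\le i$. One of $x_i,x_j$ is at distance at least $r/2$ from $x_k$, and the path leads from $x_k$ to both within $2\ell$ steps. Therefore $\{0\leftrightarrow x_k\}\circ\mathcal A_{x_k}$ occurs.

If $i<\ell$, the choice $k=0$ shows that $\mathcal A_0$ occurs. Otherwise $\{0\leftrightarrow x\}\circ\mathcal A_x$ occurs for at least $\ell$ vertices $x\in Q_{0,M}$. By the Markov and BK inequalities,
\[
\bP(\mathcal F(M,r,\ell))\le\Bigl(1+\frac1\ell\sum_{x\in Q_{0,M}}\tau_2(0,x)\Bigr)\bP(\mathcal A_0).
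\]
The sum is at most $CM^2$ by \eqref{eq:2pt}, and Lemma~\ref{lem:short} bounds $\bP(\mathcal A_0)$.
\end{proof}

\subsection{Slow crossings}\label{sec:slow}

Fix $r\ge1$ and $z\notin Q_{0,3r}$, and put $Q:=Q_{z,2r}$ and $Q':=Q_{z,3r/2}$. The \emph{cost} of a path is the number of its vertices that lie in $Q$. Let $D(x)$ be the least cost of an open path from $0$ to $x$, with $D(x)=\infty$ for $x\notin\cC$.

\begin{lemma}[Bottleneck]\label{lem:slow}
For every integer $\ell\ge1$,
\[
\bP\bigl(0\leftrightarrow Q_{z,r},\ |\cC\cap Q|\le\ell^2,\ D>\ell\text{ on }Q'\bigr)\le\ell\,\pi(r)\,\pi(r/2).
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let
\[
U_k:=\{x\in\Z^d:D(x)<k\},\qquad W_k:=\{x\in Q:D(x)=k\}.
\]
Note that $0\in U_k$. A step costs $1$ if it ends in $Q$ and $0$ otherwise. So $W_k$ is exactly the set of vertices outside $U_k$ that are joined to $U_k$ by an open edge.

These sets are revealed by a breadth-first search. Precisely, for a finite set $U$, the event $\{U_k=U\}$ depends only on the edges meeting $U$, and on this event those edges determine $U_j$ and $W_j$ for all $j\le k$. Indeed, the open paths from $0$ of cost less than $k$ can be grown one edge at a time, and doing so inspects only edges meeting $U_k$.

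Call $k$ \emph{thin} if $1\le|W_k|\le\ell$ and $U_k\cup W_k$ does not meet $Q'$. Let $\kappa$ be the first thin index, or $\infty$ if there is none. We claim that $\kappa<\infty$ on the event of the lemma. On that event, for each $k\le\ell$, the set $U_k\cup W_k$ misses $Q'$. Also $W_k\ne\emptyset$, because an open path from $0$ to $Q_{z,r}$ has to leave $U_k$. Finally, $W_1,\dots,W_\ell$ are disjoint subsets of $\cC\cap Q$, so one of them has at most $\ell$ elements.

Now condition on $(\kappa,U_\kappa,W_\kappa)=(k,U,W)$, with $k<\infty$. This event depends only on the edges meeting $U$. If an open path joins $0$ to $Q_{z,r}$, then its part after the last visit to $U$ starts in $W$ and uses none of those edges. Since $W$ misses $Q'$, this part travels a distance at least $r/2$. By independence and a union bound over $W$, the conditional probability of $0\leftrightarrow Q_{z,r}$ is at most $\ell\,\pi(r/2)$.

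It remains to note that $\bP(\kappa<\infty)\le\bP(0\leftrightarrow Q)\le\pi(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
If $\eta\ge1$ the bound follows from \eqref{eq:KN}, and if $\eta r^4<1$ the event is empty. Otherwise set
\[
\ell:=\lceil\eta^{1/2}r^2\rceil\le2\eta^{1/2}r^2,\qquad M:=\eta^{-1/4}r .
\]
Suppose that $\cC\subset Q_{0,M}$ and that $D(y)\le\ell$ for some $y\in Q'$. Take an open path $(x_0,\dots,x_j)$ from $0$ to $y$ of cost at most $\ell$, and let $x_i$ be its last vertex outside $Q$. Then $j-i\le\ell$ and $\|x_j-x_i\|\ge r/2$, so $\mathcal F(M,r/2,\ell)$ occurs.

Thus the event of the theorem implies $\cC\not\subset Q_{0,M}$, or $\mathcal F(M,r/2,\ell)$, or the event of Lemma~\ref{lem:slow}. By \eqref{eq:KN} and Lemmas~\ref{lem:fast} and~\ref{lem:slow}, its probability is at most
\[
\pi(M)+\bP(\mathcal F(M,r/2,\ell))+\ell\,\pi(r)\pi(r/2)
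\lesssim\bigl(\eta^{1/2}+\eta^{-1}e^{-c\eta^{-1/4}}+\eta^{1/2}\bigr)r^{-2}
\lesssim\eta^{1/2}r^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lmb}}

\begin{proof}[Proof of Theorem~\ref{thm:lmb}]
Let $\mathcal E_{R,\eta}$ be the event that $|\cC\cap Q_{x,\delta R}|\le\eta R^4$ for some $x\in\cC$. We first show that, for every $b>0$,
\begin{equation}\label{eq:thin}
\lim_{\eta\to0}\ \limsup_{R\to\infty}\ R^2\,\bP\bigl(\mathcal E_{R,\eta},\ \cC\not\subset Q_{0,bR}\bigr)=0 .
\end{equation}
Let $r:=\fl{R\min(b/5,\delta/13)}$, with $R$ so large that $r\ge1$. Suppose that the event in \eqref{eq:thin} occurs, and let $x$ witness $\mathcal E_{R,\eta}$. There is $y\in\cC$ with $\|y\|\ge5r$ and $\|y-x\|\le10r$: take $y=x$ if $\|x\|\ge5r$, and any vertex of $\cC$ of norm $5r$ otherwise. Choose $z\in r\Z^d$ with $\|z-y\|\le r$. Then
\[
z\notin Q_{0,3r},\qquad 0\leftrightarrow Q_{z,r},\qquad Q_{z,2r}\subset Q_{x,\delta R},
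\]
and so $|\cC\cap Q_{z,2r}|\le\eta R^4$. If moreover $\cC\subset Q_{0,\Lambda r}$, where $\Lambda\ge1$, then $z$ lies in a fixed set of at most $C\Lambda^d$ points. By Theorem~\ref{thm:box}, the probability in \eqref{eq:thin} is therefore at most
\[
\pi(\Lambda r)+C\Lambda^d\,(\eta R^4/r^4)^{1/2}\,r^{-2}
\lesssim_{b,\delta}\bigl(\Lambda^{-2}+\Lambda^d\eta^{1/2}\bigr)R^{-2}.
\]
Letting $R\to\infty$, $\eta\to0$ and $\Lambda\to\infty$, in this order, proves \eqref{eq:thin}. The case $H_R=\{0\leftrightarrow Q_{0,R}^c\}$ follows by taking $b=1$ and using the lower bound in \eqref{eq:KN}.

Since $|\cC|\le\eta R^4$ implies $\mathcal E_{R,\eta}$, we also have
\begin{equation}\label{eq:light}
\lim_{\eta\to0}\ \limsup_{R\to\infty}\ R^2\,\bP\bigl(|\cC|\le\eta R^4,\ \cC\not\subset Q_{0,bR}\bigr)=0 .
\end{equation}
With \eqref{eq:KN}, this gives $\bP(|\cC|>\eta_0R^4)\gtrsim R^{-2}$ for some fixed $\eta_0>0$ and all large $R$. Rescaling $R$, we get $\bP(|\cC|\ge R^4)\gtrsim R^{-2}$ for large $R$. On the other hand, when $bR\ge1$, Markov's inequality and \eqref{eq:2pt} give
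\[
\bP\bigl(|\cC|\ge R^4,\ \cC\subset Q_{0,bR}\bigr)\le R^{-4}\sum_{x\in Q_{0,bR}}\tau_2(0,x)\lesssim b^2R^{-2}.
\]
Hence, for large $R$,
\[
\bP\bigl(\mathcal E_{R,\eta}\bigm||\cC|\ge R^4\bigr)\lesssim b^2+R^2\,\bP\bigl(\mathcal E_{R,\eta},\ \cC\not\subset Q_{0,bR}\bigr).
\]
Apply \eqref{eq:thin} and then let $b\to0$.
\end{proof}

\section{Convergence of the cluster measure}\label{sec:measure}

From now on we also assume \eqref{eq:kp}. We integrate it to obtain convergence of moments, and sum the moments to obtain convergence of Laplace exponents. The weight $1-e^{-\mu(\R^d)}$ then reduces Theorem~\ref{thm:measure} to the continuity theorem for random measures.

\subsection{Tree integrals and convergence of moments}\label{sec:moments}

\begin{lemma}\label{lem:tree}
For $K\ge1$, $m\ge1$ and $T\in\T_m$, we have $\int_{(\overline B_K)^m}I_T(y)\,dy\le(CK^{2d-4})^m$.
\end{lemma}

\begin{proof}
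Let $h(u):=1\wedge|u|^{2-d}$. The function $h^2$ is radial and bounded, and it is integrable because $d>4$. By Newton's theorem on radial potentials,
\[
\int G(u-w)h(w)^2\,dw=\int\bigl(G(u)\wedge G(w)\bigr)h(w)^2\,dw\le C_0\,h(u)
\]
for some $C_0=C_0(d)\ge1$. Bound $\mathbf 1_{\overline B_K}$ by $K^{2d-4}h^2$ at each of the leaves $1,\dots,m$. Now integrate out the $2m-1$ vertices other than the root $0$, children before parents. Apart from constants, each vertex carries the weight $h^2$ when its turn comes, since an internal vertex receives a factor $h$ from each of its two children. It passes at most $C_0h$ to its parent. As $h(0)=1$, the integral is at most $K^{(2d-4)m}C_0^{2m-1}$.
\end{proof}

\begin{proposition}[Moment convergence]\label{prop:moments}
Let $f\in C_c^+(\R^d)$. For every $m\ge1$,
\[
n^2\,\E[\mu_n(f)^m]\longrightarrow\bN[\mu(f)^m].
\]
Moreover, both sides are at most $A^mm!$, where $A=A(f)$ does not depend on $m$ or $n$.
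\end{proposition}

\begin{proof}
Put $g_n(y):=n^{(d-4)m+2}\tau_{m+1}(0,\fl{ny_1},\dots,\fl{ny_m})$. Writing lattice sums as integrals over cells of side $1/n$, we have
\begin{equation}\label{eq:cells}
n^2\,\E[\mu_n(f)^m]=\mathfrak a^{-m}\int g_n(y)\prod_{i=1}^mf(\fl{ny_i}/n)\,dy_i .
\end{equation}
Since $n|u-v|\le|\fl{nu}-\fl{nv}|+\sqrt d$, the bound \eqref{eq:2pt} gives
\[
\tau_2(\fl{nu},\fl{nv})\le Cn^{2-d}G(u-v).
\]
Insert this in \eqref{eq:AN}, and write the $m-1$ internal sums as integrals too. The total power of $n$ is $(d-4)m+2+d(m-1)-(d-2)(2m-1)=0$, so
\[
g_n(y)\le C^{2m-1}\sum_{T\in\T_m}I_T(y).
\]
The integrand in \eqref{eq:cells} vanishes outside $(\overline B_K)^m$ for some $K=K(f)$. Lemma~\ref{lem:tree} and $|\T_m|\le2^mm!$ thus give the bound $A^mm!$ and justify dominated convergence. By \eqref{eq:kp}, the limit is \eqref{eq:SBMmoments} with $\gamma=\lambda/\mathfrak a$.
\end{proof}

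\subsection{Laplace functionals and $\sigma$-finite convergence}

For $f\in C_b^+(\R^d)$ set
\[
\Psi_n(f):=n^2\,\E\bigl[1-e^{-\mu_n(f)}\bigr],\qquad\Psi(f):=\bN\bigl[1-e^{-\mu(f)}\bigr].
\]
The latter is finite by \eqref{eq:mass}.

\begin{proposition}\label{prop:laplace}
For every $f\in C_b^+(\R^d)$, we have $\Psi_n(f)\to\Psi(f)$.
\end{proposition}

\begin{proof}
Suppose first that $f$ has compact support, and let $A=A(f)$. For $\operatorname{Re}\zeta\ge0$ we have $|1-e^{-\zeta}|\le|\zeta|$. So $t\mapsto\Psi_n(tf)$ and $t\mapsto\Psi(tf)$ define holomorphic functions on $\{\operatorname{Re}t>0\}$, bounded in modulus by $A|t|$. For $0<t<1/A$ we may expand the exponential, and Proposition~\ref{prop:moments} gives $\Psi_n(tf)\to\Psi(tf)$, the series being dominated by $\sum_m(At)^m$. Vitali's theorem extends the convergence to the whole half-plane, and in particular to $t=1$.

For general $f$, take $\chi_K\in C_c^+(\R^d)$ increasing to $1$, with $\chi_K=1$ on $[-K,K]^d$. Then
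\[
0\le\Psi_n(f)-\Psi_n(f\chi_K)\le n^2\pi(Kn)\lesssim K^{-2},
\]
while $\Psi(f\chi_K)\uparrow\Psi(f)$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

We recall the continuity theorem \cite[Theorems~4.11 and~4.19]{Kal}. If $\xi_n,\xi$ are random finite measures on $\R^d$ and $\E e^{-\xi_n(f)}\to\E e^{-\xi(f)}$ for every $f\in C_b^+(\R^d)$, then $\xi_n\to\xi$ in law in $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $w(\mu):=1-e^{-\mu(\R^d)}$. For $f\in C_b^+(\R^d)$, Proposition~\ref{prop:laplace} gives
\[
\int e^{-\mu(f)}w\,d\nu_n=\Psi_n(f+1)-\Psi_n(f)\longrightarrow\Psi(f+1)-\Psi(f)=\int e^{-\mu(f)}w\,d\bN .
\]
The case $f=0$ says that the total mass of $w\,\nu_n$ converges to that of $w\,\bN$, which lies in $(0,\infty)$. After normalizing, the continuity theorem shows that $w\,\nu_n\to w\,\bN$ weakly.

Let $F$ be bounded and continuous on $\cM$. The function equal to $F/w$ on $\{\mu(\R^d)>\eps\}$ and to $0$ elsewhere is bounded. It is continuous off the set $\{\mu(\R^d)=\eps\}$, which is $\bN$-null by \eqref{eq:mass}. Its integral against $w\,\nu_n$ therefore converges to its integral against $w\,\bN$, and this is the theorem.
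\end{proof}

\section{Consequences: range convergence and sharp one-arm asymptotics}

Two nearby measures that both satisfy a lower mass bound have nearby supports. This turns Theorems~\ref{thm:measure} and~\ref{thm:lmb} into range convergence. The one-arm asymptotics then follows because, by \eqref{eq:light}, clusters of small total mass contribute little to the arm event.

\subsection{A deterministic comparison of supports}

Weak convergence in $\cM$ is metrized by the Prokhorov distance $d_P(\xi,\xi')$. This is the infimum of those $\eta>0$ such that $\xi(B)\le\xi'(B^\eta)+\eta$ and $\xi'(B)\le\xi(B^\eta)+\eta$ for all closed $B$, where $B^\eta$ is the $\eta$-neighbourhood of $B$. For $\delta>0$ and a nonzero $\xi\in\cM$ with compact support, let
\[
\mathfrak m_\delta(\xi):=\inf_{x\in\supp\xi}\xi\bigl(\overline B(x,\delta)\bigr).
\]
This is positive, as one sees by covering $\supp\xi$ with finitely many balls of radius $\delta/2$ centred in $\supp\xi$.

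\begin{lemma}\label{lem:supp}
Let $\xi,\xi'$ be two such measures and let $0<\eta\le\delta$. If $d_P(\xi,\xi')<\eta$ and both $\mathfrak m_\delta(\xi)$ and $\mathfrak m_\delta(\xi')$ exceed $\eta$, then $d_H(\supp\xi,\supp\xi')\le2\delta$.
\end{lemma}

\begin{proof}
For $x\in\supp\xi$ we have $\xi'(\overline B(x,2\delta))\ge\xi(\overline B(x,\delta))-\eta>0$. So $x$ is within $2\delta$ of $\supp\xi'$. Now exchange $\xi$ and $\xi'$.
\end{proof}

\subsection{Range convergence}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:measure} and \eqref{eq:mass},
\begin{equation}\label{eq:norm}
n^2\,\bP\bigl(\mu_n(\R^d)>\eps\bigr)\longrightarrow\bN\bigl(\mu(\R^d)>\eps\bigr)\in(0,\infty),
\end{equation}
and the law of $\mu_n$ given $\mu_n(\R^d)>\eps$ converges to $\bN(\,\cdot\mid\mu(\R^d)>\eps)$. By Skorokhod's theorem, we can realize these laws by random measures $\xi_n$ and $\xi$ with $d_P(\xi_n,\xi)\to0$ almost surely. Since $n^{-1}\cC=\supp\mu_n$, it suffices to show that $\supp\xi_n\to\supp\xi$ in probability.

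The conditioning event is $\{|\cC|\ge R_n^4\}$ with $R_n^4:=\fl{\eps\mathfrak an^4}+1$, and $R_n/n\to(\eps\mathfrak a)^{1/4}$. A Euclidean ball of radius $\delta n$ contains the concentric box of radius $\delta n/\sqrt d$. Theorem~\ref{thm:lmb} therefore gives, for every $\delta>0$,
\[
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \bP\bigl(\mathfrak m_\delta(\xi_n)\le\eta\bigr)=0 .
\]
By Lemma~\ref{lem:supp}, for $\eta\le\delta$,
\[
\bP\bigl(d_H(\supp\xi_n,\supp\xi)>2\delta\bigr)
\le\bP\bigl(d_P(\xi_n,\xi)\ge\eta\bigr)+\bP\bigl(\mathfrak m_\delta(\xi_n)\le\eta\bigr)+\bP\bigl(\mathfrak m_\delta(\xi)\le\eta\bigr).
\]
All three terms vanish when $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Sharp one-arm asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:arm}]
The radius $\Theta(B):=\max_{x\in B}|x|$ is continuous on $\mathcal K(\R^d)$. By \eqref{eq:scaling},
\[
\bN(\Theta(\Ran)=K)=K^{-2}\,\bN(\Theta(\Ran)=1)\qquad\text{for every }K>0.
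\]
A $\sigma$-finite measure cannot charge uncountably many disjoint sets, so $\bN(\Theta(\Ran)=1)=0$. Theorem~\ref{thm:range} and \eqref{eq:norm} now give, for every $\eps>0$,
\[
n^2\,\bP\bigl(0\leftrightarrow\partial B_n,\ \mu_n(\R^d)>\eps\bigr)\longrightarrow\bN\bigl(\Ran\not\subset\overline B_1,\ \mu(\R^d)>\eps\bigr).
\]
The right-hand side increases to $\theta_1$ as $\eps\downarrow0$. By \eqref{eq:light} with $b=1/\sqrt d$,
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ n^2\,\bP\bigl(0\leftrightarrow\partial B_n,\ \mu_n(\R^d)\le\eps\bigr)=0 .
\]
Hence $n^2\,\bP(0\leftrightarrow\partial B_n)\to\theta_1$. The limit extends to real radii because $\bP(0\leftrightarrow\partial B_r)$ is monotone in $r$. Finally, \eqref{eq:KN} shows that $0<\theta_1<\infty$, and \eqref{eq:scaling} with $K=1$ gives the second expression for $\theta_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.

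\bibitem{ASS} A.~Asselah, B.~Schapira and P.~Sousi. Capacity in high dimensional percolation. arXiv:2509.21253.

\bibitem{ALW} S.~Athreya, W.~L\"ohr and A.~Winter. The gap between Gromov-vague and Gromov--Hausdorff-vague topology. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem{BRH} A.~Blanc-Renaudie and T.~Hutchcroft. Super-Brownian limits and the $k$-point function for high-dimensional percolation. arXiv:2607.22387.

\bibitem{CCFK} M.~Cabezas, D.~A.~Croydon, A.~Fribergh and N.~Kawamoto. Range convergence and sharp one-arm asymptotics for the critical percolation cluster in high dimensions. arXiv:2607.24561.

\bibitem{CCHS} S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe. Convergence of $k$-point functions in high dimensional percolation. arXiv:2604.08462.

\bibitem{CH} S.~Chatterjee and J.~Hanson. Restricted percolation critical exponents in high dimensions. \emph{Comm. Pure Appl. Math.} 73, 2020.

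\bibitem{CHS} S.~Chatterjee, J.~Hanson and P.~Sosoe. Subcritical connectivity and some exact tail exponents in high dimensional percolation. \emph{Comm. Math. Phys.} 403, 2023. arXiv:2107.14347.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation on $\Z^d$. \emph{Enseign. Math.} 62, 2016. arXiv:1502.03051.

\bibitem{Dyn} E.~B.~Dynkin. Representation for functionals of superprocesses by multiple stochastic integrals, with applications to self-intersection local times. \emph{Ast\'erisque} 157--158, 1988.

\bibitem{EGPS} D.~van Engelenburg, C.~Garban, R.~Panis and F.~Severo. One-arm exponents of high-dimensional percolation revisited. arXiv:2510.21595.

\bibitem{FH} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{Grim} G.~Grimmett. \emph{Percolation}. Second edition, Springer, 1999.

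\bibitem{Ham} J.~M.~Hammersley. Percolation processes: lower bounds for the critical probability. \emph{Ann. Math. Statist.} 28, 1957.

\bibitem{Hara} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36, 2008.

\bibitem{HS00} T.~Hara and G.~Slade. The scaling limit of the incipient infinite cluster in high-dimensional percolation. II. Integrated super-Brownian excursion. \emph{J. Math. Phys.} 41, 2000.

\bibitem{HP07} M.~Holmes and E.~Perkins. Weak convergence of measure-valued processes and $r$-point functions. \emph{Ann. Probab.} 35, 2007.

\bibitem{HP20} M.~Holmes and E.~Perkins. On the range of lattice models in high dimensions. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem{HMS} T.~Hutchcroft, E.~Michta and G.~Slade. High-dimensional near-critical percolation and the torus plateau. \emph{Ann. Probab.} 51, 2023.

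\bibitem{Kal} O.~Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{KN09} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} 178, 2009.

\bibitem{KN11} G.~Kozma and A.~Nachmias. Arm exponents in high dimensional percolation. \emph{J. Amer. Math. Soc.} 24, 2011.

\bibitem{LG} J.-F.~Le Gall. \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{NP} A.~Nachmias and Y.~Peres. Critical random graphs: diameter and mixing time. \emph{Ann. Probab.} 36, 2008.

\bibitem{PS} R.~Panis and B.~Schapira. On reversing the Simon--Lieb inequality in high-dimensional percolation. arXiv:2605.30299.

\end{thebibliography}

\end{document}
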